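\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\MK}{\mathsf{H}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[A short proof of the Gibbs--Thomson law]{A short proof of the
Gibbs--Thomson law for limits of phase fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

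\begin{abstract}
We give a short proof of the theorem of R\"oger and Tonegawa that limits
of phase fields with bounded energy, and with chemical potentials bounded
in $W^{1,p}$, $p>n$, satisfy the Gibbs--Thomson law whatever the
multiplicity of the limit interface. Like the original proof, ours starts
from Tonegawa's integrality theorem. From there it uses an explicit
barrier, two short lemmas and textbook facts. It needs neither
Sch\"atzle's fine analysis of varifolds nor Brakke's Lipschitz
approximation, and it yields the uniqueness of the generalized mean
curvature together with the law itself.
\end{abstract}
\maketitle

%==============================================
\section{Introduction}\label{sec:intro}
The boundary between two coexisting phases can be modelled as a
hypersurface or as a thin layer across which an order parameter changes
rapidly. One expects the second description to reduce to the first as the
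layers become thin. The difficulty in proving this is that several layers
may converge to the same hypersurface. The limit energy counts all of
them, whereas the limit phase function records only the parity of their
number.

R\"oger and Tonegawa \cite{RT} showed that such collisions do not affect
the \emph{Gibbs--Thomson law}, which relates the mean curvature of the
phase boundary to the chemical potential. The purpose of this paper is to
give a simpler proof of their theorem. We first recall the setting.

\subsection{Diffuse interfaces and the Gibbs--Thomson law}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain and let
$W(r)=\frac14(1-r^2)^2$. The Van der Waals--Cahn--Hilliard energy of a
phase field $u_\eps$ and its chemical potential are
\begin{gather}
  E_\eps(u_\eps)\,=\,\int_\Omega\Big(\frac\eps2|\nabla u_\eps|^2
  +\frac1\eps W(u_\eps)\Big)\,dx,\notag\\
  f_\eps\,=\,-\eps\Delta u_\eps+\frac1\eps W'(u_\eps).\label{eq:pde}
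\end{gather}
By the theorem of Modica and Mortola \cite{MM}, $E_\eps$ approximates
$2\sigma$ times the area of the phase boundary, where
\begin{gather*}
  \sigma\,=\,\int_{-1}^1\sqrt{W(r)/2}\,dr\,=\,\frac{\sqrt2}{3}.
\end{gather*}
The formal limit of \eqref{eq:pde} is the Gibbs--Thomson law
$\sigma H=f$.

\subsection{Main results}
The following is the main theorem of \cite{RT}. We also prove its sharper
form, which is stated as Theorem \ref{the:claim} below.

\begin{theorem}\label{the:main}
Let $p>n$, and let $u_\eps\in W^{3,p}(\Omega)$ and
$f_\eps\in W^{1,p}(\Omega)$ satisfy \eqref{eq:pde}. Assume that, as
$\eps\to0$,
\begin{gather}\label{eq:ass}
  E_\eps(u_\eps)\leq\Lambda,\qquad u_\eps\to u\text{ in }L^1(\Omega),
  \qquad f_\eps\to f\text{ weakly in }W^{1,p}(\Omega).
\end{gather}
Then $u\in BV(\Omega,\{-1,1\})$, the phase boundary
$\Sigma:=\Omega\cap\partial^*\{u=1\}$ has a unique generalized mean
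curvature $H$, and
\begin{gather}\label{eq:GT}
  \sigma H\,=\,f\qquad\Ha^{n-1}\text{-almost everywhere on }\Sigma.
\end{gather}
\end{theorem}

The generalized mean curvature is that of R\"oger \cite{Ro04}, see
Definition \ref{def:H}. It is positive when $\{u=1\}$ is a ball.

\subsection{Related results and main techniques}
For volume-constrained minimizers \eqref{eq:GT} is due to Luckhaus and
Modica \cite{LM}. Hutchinson and Tonegawa \cite{HT} and Tonegawa
\cite{To05} dropped the minimality. They proved that the energy
concentrates on an integral varifold, whose multiplicity $N$ and mean
curvature satisfy $N\sigma H=f$ on $\Sigma$. This result is the starting
point both of \cite{RT} and of the present paper. The problem is to remove
the factor $N$.

The solution in \cite{RT} has a geometric part and an analytic part. The
geometric part uses Sch\"atzle's results \cite{Sch01,Sch04}, which rest on
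Brakke's Lipschitz approximation \cite{Bra} and on the theory of fully
nonlinear equations, to expand the upper and lower height functions of the
varifold to second order. The uniqueness of $H$ is quoted from
\cite{Ro04}. The analytic part solves a Dirichlet problem for a graph of
constant mean curvature and builds a diffuse subsolution around it from a
truncated distance function, the optimal profile and a corrector. This
subsolution is slid against $u_\eps$, and iterated integral estimates
control $u_\eps$ in the bulk. We know of no other proof. Later work, such
as \cite{BW}, quotes the result.

We derive all conclusions from one inequality. At almost every point of
the limit interface, and for \emph{each} of the two unit normals $e$,
\begin{gather}\label{eq:one-sided-intro}
  \sigma\vec H\cdot e\,\geq\,u^ef,
\end{gather}
where $u^e=\pm1$ is the phase into which $e$ points. On $\Sigma$ the two
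inequalities combine to \eqref{eq:GT}. Here $\vec H$ may be the mean
curvature vector of any varifold allowed in the definition of $H$, so that
uniqueness needs no separate argument. The proof of
\eqref{eq:one-sided-intro} looks at only one side of the interface and
never refers to the value of $N$. It has three ingredients.

First, every graph that touches the interface from the side $e$ satisfies
\eqref{eq:one-sided-intro} at the point of contact (Proposition
\ref{prop:comp}). We keep the central idea of \cite{RT}, which is to slide
a single layer against $u_\eps$. We apply it in a small ball around the
point of contact, in the spirit of the viscosity approach to front
propagation \cite{ESS,BSS}. The barrier is then a hyperbolic tangent plus
a constant. No Dirichlet problem or truncation is needed, and the bulk
estimate follows from the equation at one minimum point.

Second, the interface is touched on a set of definite size by a
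semiconcave graph (Lemma \ref{lem:contact}). This is a form of the
Alexandrov--Bakelman--Pucci estimate, compare \cite[Chapter 3]{CC} and
\cite{Sav}. Its use for second order differentiability goes back to
Trudinger \cite{Tru} and, for varifolds, to Sch\"atzle \cite{Sch04} and
Santilli \cite{San}. We prove what we need with one quadratic test
function.

Third, on such a graph the mean curvature of a varifold is almost
everywhere that of the graph (Lemma \ref{lem:local}). This locality
property is known in greater generality \cite{Sch09,Men}; see also
\cite{AM,LeM}. As in \cite{Sch09} it comes from an iterated decay
estimate. We obtain that estimate directly by De Giorgi's device of
combining the Caccioppoli and Sobolev inequalities for a truncation with
small support.

\subsection{Organization of the paper}
Section \ref{sec:nota} fixes the notation and Section \ref{sec:results}
states the results. Section \ref{sec:loc} contains the two geometric
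lemmas. In Section \ref{sec:proof} we prove the theorems from Proposition
\ref{prop:comp}, which is established in Section \ref{sec:comp}. The
textbook facts that we use are listed as (F1)--(F5) in the appendix.

%==============================================
\section{Notations and assumptions}\label{sec:nota}
We put $m:=n-1$ and write $x=(y,t)\in\R^m\times\R$. Open balls in $\R^n$
and $\R^m$ are denoted by $B_r(x)$ and $B^m_r(y)$, and the center is
omitted if it is the origin.

\begin{assumption}\label{ass}
The hypotheses of Theorem \ref{the:main} hold, and
\begin{gather*}
  \mu_\eps\,:=\,\Big(\frac\eps2|\nabla u_\eps|^2+\frac1\eps
  W(u_\eps)\Big)\LL^n\,\to\,\mu
\end{gather*}
as Radon measures on $\Omega$. We set $M:=\spt\mu\subset\Omega$.
\end{assumption}

\begin{remark}\label{rem:basic}
The measures $\mu_\eps$ always converge along a subsequence. Since $p>n$,
we have $u_\eps\in C^2(\Omega)$, $f\in C^0(\overline\Omega)$, and
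$f_\eps\to f$ uniformly. The bound $\int W(u_\eps)\leq\eps\Lambda$ gives
$|u|=1$ almost everywhere. For
$\Phi(r):=\int_0^r\sqrt{2W}\,\chi_{[-1,1]}$ we have
$|\nabla\Phi(u_\eps)|\LL^n\leq\mu_\eps$ and $\Phi(u_\eps)\to\sigma u$ in
$L^1(\Omega)$. Hence $u\in BV(\Omega,\{-1,1\})$ and $\Sigma\subset M$. We
denote by $\nu$ the unit normal of $\Sigma$ that points into $\{u=1\}$.
\end{remark}

The next lemma is the usual Keller--Osserman bound.

\begin{lemma}\label{lem:bound}
The functions $u_\eps$ are locally bounded in $\Omega$, uniformly as
$\eps\to0$.
\end{lemma}
\begin{proof}
Let $\overline{B_\varrho(z)}\subset\Omega$ and
$\zeta:=\varrho^2-|x-z|^2$. If $\zeta u_\eps$ has a positive maximum $k$
in this ball, then at the maximum point
$\zeta\nabla u_\eps=-u_\eps\nabla\zeta$ and
$\zeta^2\Delta u_\eps\leq(2|\nabla\zeta|^2-\zeta\Delta\zeta)u_\eps$.
Multiplying $u_\eps^3=u_\eps+\eps f_\eps+\eps^2\Delta u_\eps$ by $\zeta^3$
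gives $k^3\leq C(k+1)$ with $C$ independent of $\eps$. The same argument
applies to $-u_\eps$.
\end{proof}

We identify a rectifiable $m$-varifold with its weight measure $\lambda$.
Its tangent planes are denoted by $T_x\lambda$, and the tangential
gradient and divergence by $\nabla^T$ and $\dive_T$.

\begin{definition}[\cite{Ro04}]\label{def:H}
We call an integral $m$-varifold $\lambda$ in $\Omega$ \emph{admissible}
if there is $H_\lambda\in L^s_{\rm loc}(\lambda;\R^n)$, for some $s>m$
with $s\geq2$, such that
\begin{gather}\label{eq:first-var}
  \int\dive_TX\,d\lambda\,=\,-\int H_\lambda\cdot X\,d\lambda
  \qquad\text{for all }X\in C^1_c(\Omega;\R^n).
\end{gather}
If in addition $\Sigma\subset\spt\lambda$, then $H:=H_\lambda\cdot\nu$ is
a \emph{generalized mean curvature} of $\Sigma$. It is \emph{unique} if,
up to $\Ha^m$-null sets, it does not depend on $\lambda$.
\end{definition}

Finally, let $\psi$ have a second order Taylor expansion at $y\in\R^m$,
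with gradient $\xi$ and Hessian $X$. The upward normal and the mean
curvature of its graph are
\begin{gather*}
  \nu_\psi(y):=\frac{(-\xi,1)}{\sqrt{1+|\xi|^2}},\qquad
  \MK[\psi](y):=\frac{1}{\sqrt{1+|\xi|^2}}
  \Big(\trace X-\frac{\xi\cdot X\xi}{1+|\xi|^2}\Big).
\end{gather*}
The last expression is linear in $X$, and its coefficient matrix has
eigenvalues between $(1+|\xi|^2)^{-3/2}$ and $1$. We say that $\psi$
\emph{touches $\varphi$ from above} at $y$ if $\psi(y)=\varphi(y)$ and
$\psi\geq\varphi$ near $y$.

%==============================================
\section{Statement of results}\label{sec:results}
The following theorem is the only result on phase fields that we quote.
Lemma \ref{lem:bound} supplies the uniform bound on $u_\eps$ needed to
apply it on relatively compact subdomains of $\Omega$.

\begin{theorem}[{Tonegawa \cite[Theorem 1 and Proposition 4.2]{To05}}]
\label{the:To}
Under Assumption \ref{ass} the following statements hold.
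\begin{enumerate}
\item The set $\Omega\setminus M$ is the union of two disjoint open sets
$\Omega_\pm$, and $u_\eps\to\pm1$ locally uniformly in $\Omega_\pm$.
\item The measure $(2\sigma)^{-1}\mu$ is an integral $m$-varifold. Its
multiplicity $N$ is odd almost everywhere on $\Sigma$ and even almost
everywhere on $M\setminus\Sigma$.
\item This varifold satisfies \eqref{eq:first-var} with mean curvature
vector $H_\mu=(N\sigma)^{-1}f\nu$ on $\Sigma$ and $H_\mu=0$ on
$M\setminus\Sigma$.
\end{enumerate}
\end{theorem}

We prove the following statement, which contains
\cite[Theorem 3.2]{RT}.

\begin{theorem}\label{the:claim}
Under Assumption \ref{ass} the following statements hold.
\begin{enumerate}
\item At $\mu$-almost every point where $N\geq3$ is odd, $f=0$ and
$H_\mu=0$.
\item At $\mu$-almost every point where $N$ is even, $H_\mu=0$ and
$uf\leq0$. Here $u\in\{-1,1\}$ stands for the approximate limit of $u$.
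\item The function $H:=H_\mu\cdot\nu$ is a generalized mean curvature of
$\Sigma$.
\item Every admissible $\lambda$ with $\Sigma\subset\spt\lambda$ satisfies
$\sigma H_\lambda\cdot\nu=f$ at $\Ha^m$-almost every point of $\Sigma$. In
particular $H$ is unique and $\sigma H=f$.
\end{enumerate}
\end{theorem}

Theorem \ref{the:main} follows from Remark \ref{rem:basic} and parts (3)
and (4). Since $H_\lambda$ is almost everywhere normal to $\lambda$
\cite[5.8]{Bra}, part (4) also determines the vector $H_\lambda$ on
$\Sigma$. We do not use this fact.

%==============================================
\section{Localization}\label{sec:loc}
Fix an admissible varifold $\lambda$. By Theorem \ref{the:To} one possible
choice is $(2\sigma)^{-1}\mu$.

\subsection{Generic points and the height function}\label{subsec:generic}
We call $x_0\in M\cap\spt\lambda$ \emph{generic} if the plane
$T_0:=T_{x_0}\mu$ exists, if
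\begin{gather}\label{eq:flat}
  \dist(x-x_0,T_0)\,=\,o(|x-x_0|)\qquad\text{as }x\to x_0,\ x\in M,
\end{gather}
and if for every $\delta>0$ the set
\begin{gather*}
  S_\delta\,:=\,\big\{x\in M\cap\spt\lambda:\
  |H_\lambda(x)-H_\lambda(x_0)|+|T_x\lambda-T_0|<\delta\big\}
\end{gather*}
satisfies
\begin{gather}\label{eq:dense}
  \Ha^m\big(M\cap B_r(x_0)\setminus S_\delta\big)\,=\,o(r^m)
  \qquad\text{as }r\to0.
\end{gather}
By (F1), (F2) and the approximate continuity of $\mu$-measurable
functions, $\Ha^m$-almost every point of $M\cap\spt\lambda$ is generic.

Let $x_0$ be generic and let $e$ be one of the two unit normals of $T_0$.
Choose coordinates with $x_0=0$ and $e=(0,1)$. By \eqref{eq:flat} there is
a cylinder $Z=\overline{B^m_{r_0}}\times[-r_0,r_0]\subset\Omega$ with
$M\cap Z\subset\{|t|\leq|y|/4\}$. The \emph{height function}
\begin{gather*}
  \varphi(y)\,:=\,\sup\{t:(y,t)\in M\cap Z\},\qquad
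  \sup\emptyset:=-\infty,
\end{gather*}
is upper semicontinuous, with $\varphi(0)=0$ and $\varphi(y)\leq|y|/4$.
The set
\begin{gather*}
  Z^e\,:=\,\{(y,t)\in Z:t>\varphi(y)\}
\end{gather*}
misses $M$. It is connected, because vertical segments join its points to
the top of $Z$. Hence it lies in $\Omega_+$ or in $\Omega_-$, and we set
$u^e(x_0):=1$ or $u^e(x_0):=-1$ accordingly.

By \eqref{eq:flat}, $u^e(x_0)$ is the approximate limit of $u$ at $x_0$
from the half-space $\{t>0\}$. It follows from (F4) that at $\Ha^m$-almost
every generic point
\begin{gather}\label{eq:traces}
  \begin{cases}
  \nu\perp T_0,\quad u^{\nu}=1,\quad u^{-\nu}=-1&\text{ if }x_0\in\Sigma,\\
  u^e=u^{-e}=u&\text{ if }x_0\notin\Sigma.
  \end{cases}
\end{gather}

\subsection{A large contact set}
We call $\Gamma:\R^m\to\R$ \emph{semiconcave} if $\Gamma-C|y|^2$ is
concave for some $C$.

\begin{lemma}\label{lem:contact}
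Let $\varphi:\overline{B^m_1}\to[-\infty,\frac14]$ be upper semicontinuous
with $\varphi(0)=0$. Assume that $\MK[Q](y)\geq-1$ whenever a quadratic
polynomial $Q$ touches $\varphi$ from above at $y\in B^m_1$. Then there is
a semiconcave function $\Gamma\geq\varphi$ with
\begin{gather*}
  \LL^m\big(B^m_1\cap\{\Gamma=\varphi\}\big)\,\geq\,c(n)\,>\,0.
\end{gather*}
\end{lemma}
\begin{proof}
For $a\in\R^m$ with $|a|\leq\frac14$ let $P_a(y):=|y-a|^2+c_a$, where
$c_a$ is the least constant such that $P_a\geq\varphi$. Since
$\varphi(0)=0$ we have $c_a\geq-\frac1{16}$, and therefore
\begin{gather}\label{eq:lateral}
  P_a-\varphi\,\geq\,\tfrac9{16}-\tfrac1{16}-\tfrac14\,=\,\tfrac14
  \qquad\text{on }\partial B^m_1.
\end{gather}
Thus $P_a(y_a)=\varphi(y_a)$ for some $y_a\in B^m_1$. The function
$\Gamma:=\inf_aP_a\geq\varphi$ is semiconcave and equals $\varphi$ at
every $y_a$. It suffices to show that
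\begin{gather}\label{eq:expand}
  |a-b|\,\leq\,128n\,|y_a-y_b|,
\end{gather}
for then $B^m_{1/4}$ is the image of a subset of the contact set under a
$128n$-Lipschitz map.

Suppose that \eqref{eq:expand} fails, and put
$\tau:=|a-b|^2/(128n)\in(0,\frac14)$. The affine function
$\ell:=\frac12(P_a-P_b)$ has gradient $b-a$, and
$\ell(y_a)\leq0\leq\ell(y_b)$. Hence
$|\ell(y_a)|\leq|a-b|\,|y_a-y_b|<\tau$. Consider
\begin{gather*}
  Q\,:=\,\frac{P_a+P_b}2-\frac{\ell^2}{4\tau}
  \,=\,\min(P_a,P_b)+|\ell|-\frac{\ell^2}{4\tau}
  \qquad\text{on }D:=\overline{B^m_1}\cap\{|\ell|\leq2\tau\}.
\end{gather*}
On $D$ we have $Q\geq\min(P_a,P_b)+\frac12|\ell|$. Together with
\eqref{eq:lateral} this gives $Q-\varphi\geq\tau$ on $\partial D$, whereas
$(Q-\varphi)(y_a)\leq|\ell(y_a)|<\tau$. So, after adding a constant, $Q$
touches $\varphi$ from above at an interior point of $D$. At that point
\begin{gather*}
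  |\nabla Q|\,\leq\,|2y-a-b|+|a-b|\,\leq\,3,\qquad
  D^2Q\,=\,2\,\mathrm{Id}-64n\,\frac{(a-b)\otimes(a-b)}{|a-b|^2}.
\end{gather*}
Since $10^{3/2}<32$, we obtain $\MK[Q]\leq2m-2n=-2$, a contradiction.
\end{proof}

\subsection{Mean curvature on a semiconcave graph}

\begin{lemma}\label{lem:local}
Let $G$ be the graph of a semiconcave function $\Gamma$. For
$\lambda$-almost every $x_1=(y_1,\Gamma(y_1))\in G\cap\Omega$, the
function $\Gamma$ has a second order Taylor expansion at $y_1$, the plane
$T_{x_1}\lambda$ is normal to $\nu_\Gamma(y_1)$, and
\begin{gather}\label{eq:local}
  H_\lambda(x_1)\cdot\nu_\Gamma(y_1)\,=\,\MK[\Gamma](y_1).
\end{gather}
\end{lemma}
\begin{proof}
All integrals and norms are taken with respect to $\lambda$. Since
$\Gamma$ is locally Lipschitz, the first two assertions follow from (F5)
and (F2). We may assume in addition that $x_1$ is a Lebesgue point of
$\chi_G$, $T_x\lambda$, $H_\lambda$ and $|H_\lambda|^2$, and that $x_1=0$.
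By (F1), $\lambda(B_r)$ is comparable to $r^m$ for small $r$.

For smooth $\phi$ put
$L\phi:=\dive_T\nabla\phi+H_\lambda\cdot\nabla\phi$. Taking
$X=\eta\nabla\phi$ in \eqref{eq:first-var} gives
\begin{gather}\label{eq:green}
  \int\eta\,L\phi\,=\,-\int\nabla^T\eta\cdot\nabla^T\phi
  \,=\,\int\phi\,L\eta\qquad\text{for }\eta\in C^\infty_c(\Omega),
\end{gather}
where the second equality comes from $X=\phi\nabla\eta$. Let $Q$ be the
second order Taylor polynomial of $\Gamma$ at $0$ and set
$g(y,t):=t-Q(y)$. The origin is a Lebesgue point of $Lg$, we have
$\int_{B_r}|Lg|^2\leq Cr^m$, and
\begin{gather*}
  Lg(0)\,=\,|\nabla g(0)|\,
  \big(H_\lambda(0)\cdot\nu_\Gamma(0)-\MK[\Gamma](0)\big).
\end{gather*}
So we have to show that $Lg(0)=0$. For small $r$ put
\begin{gather*}
  A(r)\,:=\,r^{-m-4}\int_{B_r}g^2,
\end{gather*}
and choose $\zeta\in C^\infty_c(B_r;[0,1])$ with $\zeta=1$ on $B_{r/2}$
and $r|\nabla\zeta|+r^2|D^2\zeta|\leq C$.

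\step{1} We show that $A(2^{-j})\to0$. Let
$k:=r^3+\sup_{G\cap B_r}|g|$, so that $k=o(r^2)$. Mollifying
$(|z|-2k)_+$ at scale $k$ gives a smooth convex function $\beta\geq0$ on
$\R$ with
\begin{gather*}
  \beta=0\text{ on }[-k,k],\qquad|\beta'|\leq1,\qquad
  |z|-2k\leq\beta(z)\leq|z|.
\end{gather*}
Set $w:=\beta(g)$ and $v:=\zeta w$. Then
$Lw=\beta'(g)Lg+\beta''(g)|\nabla^Tg|^2\geq-|Lg|$, and \eqref{eq:green}
with $\eta=\zeta^2w$, $\phi=w$ yields
\begin{align}
  \int|\nabla^Tv|^2\,&=\,\int w^2|\nabla^T\zeta|^2-\int\zeta^2w\,Lw
  \notag\\
  &\leq\,C\int_{B_r}\big(r^{-2}g^2+r^2|Lg|^2\big)
  \,\leq\,Cr^{m+2}\big(A(r)+1\big).\label{eq:cacc}
\end{align}
The Sobolev inequality (F3) for $v^2$ gives, with $m'=m/(m-1)$,
\begin{gather*}
  \|v^2\|_{m'}\,\leq\,C\|v\|_2\|\nabla^Tv\|_2
  +C\|H_\lambda\|_{L^m(B_r)}\|v^2\|_{m'}.
\end{gather*}
For small $r$ the last term can be absorbed. Moreover $v$ vanishes outside
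$B_r\setminus G$, a set of measure $o(r^m)$, so
$\|v\|_2^2\leq o(r)\|v^2\|_{m'}$ by H\"older's inequality. Hence
\begin{gather}\label{eq:poinc}
  \|v\|_2\,\leq\,o(r)\,\|\nabla^Tv\|_2.
\end{gather}
Since $|g|\leq v+2k$ on $B_{r/2}$, \eqref{eq:cacc} and \eqref{eq:poinc}
imply that
\begin{gather*}
  A(r/2)\,\leq\,o(1)\big(A(r)+1\big)\qquad\text{as }r\to0.
\end{gather*}
Thus the sequence $A(2^{-j})$ is bounded, and therefore tends to zero.

\step{2} By \eqref{eq:green} and the Cauchy--Schwarz inequality,
\begin{gather*}
  \Big|\int\zeta\,Lg\Big|\,=\,\Big|\int g\,L\zeta\Big|
  \,\leq\,C\int_{B_r}|g|\big(r^{-2}+r^{-1}|H_\lambda|\big)
  \,\leq\,Cr^mA(r)^{1/2}.
\end{gather*}
Dividing by $\int\zeta\geq cr^m$ and letting $r=2^{-j}\to0$ we obtain
$Lg(0)=0$.
\end{proof}

%==============================================
\section{Proof of Theorem \ref{the:claim}}\label{sec:proof}
The next proposition is where the phase field equation gives more than
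Theorem \ref{the:To}. We prove it in Section \ref{sec:comp}.

\begin{proposition}\label{prop:comp}
In the situation of Section \ref{subsec:generic} assume that
$Z^e\subset\Omega_+$. If $\psi$ touches $\varphi$ from above at
$y_1\in B^m_{r_0}$ and has a second order Taylor expansion there, then
\begin{gather*}
  \sigma\MK[\psi](y_1)\,\geq\,f(y_1,\varphi(y_1)).
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{the:claim}]
Let $\lambda$ be admissible, $x_0$ generic and $e$ a unit normal of $T_0$.
We claim that
\begin{gather}\label{eq:one-sided}
  \sigma H_\lambda(x_0)\cdot e\,\geq\,u^e(x_0)f(x_0).
\end{gather}
Replacing $(u_\eps,f_\eps)$ by $(-u_\eps,-f_\eps)$ changes neither $\mu$
nor \eqref{eq:one-sided}, so we may assume that $u^e(x_0)=1$. We use the
coordinates of Section \ref{subsec:generic} and fix $\delta>0$.

Let $r<r_0$ satisfy $r\sup|f|\leq\sigma$. By Proposition \ref{prop:comp}
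the function $y\mapsto\varphi(ry)/r$ satisfies the hypotheses of Lemma
\ref{lem:contact}. Scaling back, we find a semiconcave $\Gamma$ with
$\Gamma\geq\varphi$ on $B^m_r$ such that
\begin{gather*}
  \{(y,\Gamma(y)):y\in B^m_r,\ \Gamma(y)=\varphi(y)\}\,\subset\,
  M\cap B_{2r}
\end{gather*}
has $\Ha^m$-measure at least $c(n)r^m$. For small $r$ this set meets
$S_\delta$ in a set of positive measure, by \eqref{eq:dense}. By (F1) the
intersection contains a point $x_1=(y_1,\Gamma(y_1))$ at which the
conclusions of Lemma \ref{lem:local} hold. Applying Proposition
\ref{prop:comp} with $\psi=\Gamma$ we obtain
\begin{gather*}
  \sigma H_\lambda(x_1)\cdot\nu_\Gamma(y_1)
  \,=\,\sigma\MK[\Gamma](y_1)\,\geq\,f(x_1).
\end{gather*}
Since $x_1\in S_\delta$ and $\nu_\Gamma(y_1)$ is the upward normal of
$T_{x_1}\lambda$, the left-hand side equals
$\sigma H_\lambda(x_0)\cdot e+O(\delta)$. Letting first $r\to0$ and then
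$\delta\to0$ proves \eqref{eq:one-sided}.

If $\Sigma\subset\spt\lambda$, then \eqref{eq:traces} and
\eqref{eq:one-sided} with $e=\nu$ and $e=-\nu$ give
$f\leq\sigma H_\lambda\cdot\nu\leq f$ almost everywhere on $\Sigma$. The
varifold $\lambda=(2\sigma)^{-1}\mu$ is admissible and its support
contains $\Sigma$. This proves (3) and (4).

For this choice of $\lambda$, Theorem \ref{the:To} now shows that $f=f/N$
almost everywhere on $\Sigma$, which gives (1). Almost everywhere on
$M\setminus\Sigma$ we have $H_\mu=0$ and $u^e=u$, so
\eqref{eq:one-sided} gives (2).
\end{proof}

%==============================================
\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}
Put $x_1:=(y_1,\varphi(y_1))$. This point belongs to $M$ and to the
interior of $Z$. If the proposition fails, there are numbers $a,b$ with
\begin{gather}\label{eq:contra}
  \sigma\MK[\psi](y_1)\,<\,a\,<\,b\,<\,f(x_1).
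\end{gather}
We shall deduce that $\mu$ vanishes near $x_1$, which contradicts
$x_1\in M$.

\subsection{Construction of the barrier}
Replace $\psi$ by its second order Taylor polynomial plus a small positive
multiple of $|y-y_1|^2$. Then \eqref{eq:contra} still holds, and
$\psi>\varphi$ in a punctured neighborhood of $y_1$. Let $d$ be the signed
distance from the graph of $\psi$, positive above it. Near $x_1$ the
function $d$ is smooth with $|\nabla d|=1$, and
$-\Delta d(x_1)=\MK[\psi](y_1)$ \cite[Section 14.6]{GT}. We can therefore
choose a small closed ball $B\subset Z$ centered at $x_1$ such that
\begin{gather}\label{eq:ball}
  -\sigma\Delta d<a\quad\text{and}\quad f>b\quad\text{on }B,\qquad
  \partial B\cap\{d\geq0\}\subset Z^e\subset\Omega_+.
\end{gather}
Since $\Omega_+$ is open, there is $\delta>0$ with
\begin{gather}\label{eq:cap}
  \partial B\cap\{d\geq-2\delta\}\,\subset\,\Omega_+.
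\end{gather}

The optimal profile $q(z):=\tanh(z/\sqrt2)$ satisfies
$q'=(1-q^2)/\sqrt2>0$ and
\begin{gather}\label{eq:profile}
  q''=W'(q),\qquad \tfrac12W''(q)=\tfrac12(3q^2-1)=1-q'/\sigma.
\end{gather}
For $h\in\R$ we define on $B$
\begin{gather*}
  v^h_\eps\,:=\,q\Big(\frac{d+h}{\eps}\Big)+\frac{\eps a}2.
\end{gather*}
By Taylor's formula, \eqref{eq:profile} and \eqref{eq:ball}, we have,
uniformly in $h$,
\begin{align}
  -\eps\Delta v^h_\eps+\frac1\eps W'(v^h_\eps)
  \,&=\,-q'\Delta d+\frac a2W''(q)+O(\eps)\notag\\
  &=\,a-q'\Big(\Delta d+\frac a\sigma\Big)+O(\eps)
  \,\leq\,a+O(\eps).\label{eq:sub}
\end{align}

\subsection{Comparison in the bulk}

\begin{lemma}\label{lem:bulk}
Let $K\subset\Omega$ be compact and $b<\min_Kf$. Then
$u_\eps>-1+\eps b/2$ on $K$ for all small $\eps$. If $K\subset\Omega_+$,
then $u_\eps>1+\eps b/2$ on $K$ for all small $\eps$.
\end{lemma}
\begin{proof}
Choose $\varrho>0$ so small that the closed $\varrho$-neighborhood $K'$ of
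$K$ lies in $\Omega$, respectively in $\Omega_+$, and that $f>b$ on $K'$.
There are $b'>b$ and $C_0>0$ such that $f_\eps\geq b'$ and
$|u_\eps|\leq C_0$ on $K'$ for small $\eps$. Given $z\in K$, let $x$
minimize $u_\eps+3C_0\varrho^{-2}|\cdot-z|^2$ over
$\overline{B_\varrho(z)}$. Then $x$ is an interior point,
$u_\eps(z)\geq u_\eps(x)$, and
\begin{gather*}
  W'(u_\eps(x))\,=\,\eps f_\eps(x)+\eps^2\Delta u_\eps(x)
  \,\geq\,\eps b'-6nC_0\varrho^{-2}\eps^2.
\end{gather*}
For small $\eps$, independently of $z$, this exceeds
$W'(\pm1+\eps b/2)=\eps b+O(\eps^2)$. Since $W'$ is increasing on
$(-\infty,-\frac23]$, it follows that $u_\eps(x)>-1+\eps b/2$. If
$K'\subset\Omega_+$, then $u_\eps\geq\frac23$ on $K'$ for small $\eps$.
Since $W'$ is increasing on $[\frac23,\infty)$, we then get
$u_\eps(x)>1+\eps b/2$.
\end{proof}

\subsection{Comparison of $u_\eps$ with the barrier}
Let $\eps$ be small and $h\leq\delta$. By \eqref{eq:cap}, Lemma
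\ref{lem:bulk} and the exponential decay of $1+q$ at $-\infty$,
\begin{alignat*}{2}
  v^h_\eps\,&<\,1+\eps a/2\,<\,u_\eps
  &&\text{on }\partial B\cap\{d\geq-2\delta\},\\
  v^h_\eps\,&\leq\,q(-\delta/\eps)+\eps a/2\,<\,-1+\eps b/2\,<\,u_\eps
  \qquad&&\text{on }\partial B\cap\{d<-2\delta\}.
\end{alignat*}
As $h\to-\infty$, $v^h_\eps$ converges uniformly to the constant
$-1+\eps a/2<\min_Bu_\eps$. So if $u_\eps>v^\delta_\eps$ failed somewhere
in $B$, there would be $h\leq\delta$ with $\min_B(u_\eps-v^h_\eps)=0$, and
the minimum would be attained at an interior point. At that point
\eqref{eq:pde} and \eqref{eq:sub} would give
\begin{gather*}
  b\,<\,f_\eps\,\leq\,-\eps\Delta v^h_\eps+\frac1\eps W'(v^h_\eps)
  \,\leq\,a+O(\eps),
\end{gather*}
which is false for small $\eps$. Hence $u_\eps>v^\delta_\eps$ on $B$.

Let $U\subset B$ be an open neighborhood of $x_1$ on which $d>-\delta/2$.
Then $v^\delta_\eps\to1$ uniformly on $U$. Thus $u_\eps\geq\frac13$ on $U$
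for small $\eps$, and $u=1$ almost everywhere in $U$. For $r\geq\frac13$
we have $W(r)\leq(r-1)W'(r)$. Testing \eqref{eq:pde} with
$\zeta(u_\eps-1)$, where $0\leq\zeta\in C^\infty_c(U)$, we obtain
\begin{align*}
  \int\zeta\,d\mu_\eps\,&\leq\,\int\zeta\Big(\eps|\nabla u_\eps|^2
  +\frac1\eps(u_\eps-1)W'(u_\eps)\Big)\,dx\\
  &=\,\int\Big(\zeta f_\eps(u_\eps-1)
  +\frac\eps2(u_\eps-1)^2\Delta\zeta\Big)\,dx\,\to\,0.
\end{align*}
Therefore $\mu(U)=0$. This contradiction proves Proposition
\ref{prop:comp}. \qed

\begin{remark}
As noted in \cite{RT}, the quartic can be replaced by the $C^3$
double-well potentials of \cite{To05}. Our proof adapts to these if the
$u_\eps$ are locally uniformly bounded. Let $q$ be the optimal profile of
$W$. Since $1-q'/\sigma$ is orthogonal to $q'$, the equation
$-q_1''+W''(q)q_1=1-q'/\sigma$ has a solution that is bounded together
with its derivative, and $q_1(\pm\infty)=1/W''(\pm1)$. The barrier
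$(q+\eps aq_1)((d+h)/\eps)$ satisfies the last line of \eqref{eq:sub}. The
bulk values become $\pm1+\eps b/W''(\pm1)$, the thresholds $\pm\frac23$
and $\frac13$ are moved closer to the wells, and the change of sign in
Section \ref{sec:proof} replaces $W(r)$ by $W(-r)$. For the quartic,
\eqref{eq:profile} says that one can take $q_1\equiv\frac12$.
\end{remark}

%==============================================
\begin{appendix}
\section{Standard facts from geometric measure theory}
In (F1)--(F3), $\lambda$ is an admissible varifold.

\smallskip\noindent
(F1) The density $\theta(x)=\lim_{r\to0}\lambda(B_r(x))/\LL^m(B^m_r)$
exists and lies in $[1,\infty)$ at every $x\in\spt\lambda$, and
$\lambda=\theta\,\Ha^m\lfloor\spt\lambda$. This follows from the
monotonicity formula \cite[\S17]{Si}.

\smallskip\noindent
(F2) At $\lambda$-almost every $x_0$ the plane $T_{x_0}\lambda$ exists,
and $\dist(x-x_0,T_{x_0}\lambda)=o(|x-x_0|)$ for $x\in\spt\lambda$
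\cite[Lemma 17.11]{Si}. Two $m$-rectifiable sets have the same approximate
tangent plane at $\Ha^m$-almost every common point \cite[\S11]{Si}.

\smallskip\noindent
(F3) The Sobolev inequality of Allard and Michael--Simon
\cite[Theorem 18.6]{Si} states that, for $0\leq\phi\in C^1_c(\Omega)$,
\begin{gather*}
  \|\phi\|_{L^{m/(m-1)}(\lambda)}\,\leq\,
  C(n)\int\big(|\nabla^T\phi|+\phi|H_\lambda|\big)\,d\lambda.
\end{gather*}
For $m=1$ the left-hand side is the $L^\infty(\lambda)$ norm. To check
this case, let $z\in\spt\lambda$ and
$Y:=(x-z)(|x-z|^2+\varrho^2)^{-1/2}$. Then $|Y|\leq1$ and
$\dive_TY\geq(3\varrho)^{-1}\chi_{B_\varrho(z)}$. Take $X=\phi Y$ in
\eqref{eq:first-var} and let $\varrho\to0$.

\smallskip\noindent
(F4) Let $E$ have finite perimeter in $\Omega$. At each point of
$\Omega\cap\partial^*E$ the blow-ups of $E$ converge to the half-space
into which the inner normal points. At $\Ha^m$-almost every other point of
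$\Omega$ the set $E$ has density $0$ or $1$
\cite[Theorems 3.59 and 3.61]{AFP}.

\smallskip\noindent
(F5) A concave function on $\R^m$ has a second order Taylor expansion at
$\LL^m$-almost every point. This is Alexandrov's theorem
\cite[Section 6.4]{EG}.
\end{appendix}

\end{document}
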